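\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\one}{\mathbf{e}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\Kt}{\widetilde{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
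\numberwithin{equation}{section}

\title{A short construction of the minimal representation\\ of a conformal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"ollers proved that a $K$-Bessel function on the minimal orbit $\calO$ of a simple real Jordan algebra generates, with one family of exceptions, the $(\frakg,\frakk)$-module of an irreducible unitary representation of a finite cover of the conformal group on $L^2(\calO)$. We give a short proof of this theorem. Tangentiality and symmetry of the Bessel operators both follow from one Green formula, which comes from the midpoint rule for quadratic vector fields. The minimal $\frakk$-type for $\mathfrak{so}(p+1,q+1)$ is found by differentiating a single function. The proof uses no zeta functions, root space decompositions, spherical harmonics or classification.
\end{abstract}

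\section*{Introduction}

\subsection*{Minimal representations}

The even metaplectic representation and the minimal representation of $\mathrm{O}(p+1,q+1)$ can both be realized on the $L^2$-space of a cone. A maximal parabolic subgroup acts there by elementary formulas, and the problem is to extend this action to the whole group. In both examples the cone is the minimal orbit $\calO$ of the structure group of a simple real Jordan algebra $V$, and the group covers the conformal group of $V$. The extension problem has been solved in several stages:
\begin{itemize}
\item Euclidean Jordan algebras were treated by Vergne--Rossi \cite{VR76} and Sahi \cite{Sah92}.
\item Dvorsky and Sahi \cite{DS99} treated the non-euclidean algebras other than $\RR^{p,q}$, $p\neq q$, starting from the structure of the degenerate principal series.
\item For $\RR^{p,q}$ with $p+q$ even the model is due to Kobayashi and {\O}rsted \cite{KO03}. It was studied further by Kobayashi and Mano \cite{KM11}.
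\item M\"ollers \cite[Theorem 2.1.12]{Moe10} gave one construction for all these cases, published with Hilgert and Kobayashi as \cite[Theorem A]{HKM14}. M\"ollers and Schwarz \cite{MS17} extended the method to Jordan pairs. For the integration in the case $\RR^{p,q}$, $p\neq q$, they refer back to \cite{HKM14}.
\end{itemize}

The theorem of M\"ollers reads as follows. Suppose that the maximal euclidean subalgebra of $V$ is simple of rank at least two. The conformal algebra $\frakg$ acts on $C^\infty(\calO)$ by differential operators of order at most two. Let $W$ be the submodule generated by $\psi_0(x)=\Kt_{\nu/2}(|x|)$. Then $W$ is a $(\frakg,\frakk)$-module unless $V\cong\RR^{p,q}$ with $p,q\geq2$ and $p+q$ odd. Outside this exception it integrates to an irreducible unitary representation on $L^2(\calO)$ of an explicit finite cover of the conformal group. The precise statements are Proposition \ref{prop:Kfinite} and Theorem \ref{thm:main}. The determination of the annihilator \cite[Theorem B]{HKM14} is a separate result, which we do not discuss.

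\subsection*{The proof}

We keep the plan of \cite{Moe10} and replace its long steps.
\begin{enumerate}
\item[(1)] The second order operators, called Bessel operators, must be tangential to $\calO$ and symmetric. In \cite{Moe10,HKM14} this is shown by writing the measure as a residue of a zeta function, and in \cite{MS17} by working in local coordinates. We use instead that a conformal vector field $X$ is quadratic, so that
\[
 X(z)-X(w)=X'\bigl(\tfrac{z+w}{2}\bigr)(z-w),
\]
and that $X'$ takes values in the structure algebra. This gives a Green formula (Proposition \ref{prop:Green}) from which both properties follow at once. It applies directly to the functions in $W$, which may be singular at the origin.
\item[(2)] For $\RR^{p,q}$ the space $\calU(\frakk)\psi_0$ is described in \cite[Appendix B]{Moe10} by spherical harmonics and Gegenbauer polynomials. We observe that, for $p\leq q$, the function $\psi_0$ is the radial decaying solution of $\Delta Y=Y$ on $\RR^p\setminus\{0\}$. One commutator shows that its derivatives of order at most $\frac{q-p}{2}$ span a $\frakk$-module when this number is an integer.
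\item[(3)] The equivariant measure and the division into cases each come from one trace computation.
\item[(4)] Nelson's theorem integrates $W$, with no need to prove first that $W$ is admissible.
\end{enumerate}

The closest precedent for (1) is \cite[Section 2.3]{DS99}. There a quadratic vector field is written as an element of the structure algebra with linear coefficients, and an exponential is integrated by parts against a radial function. The link between Bessel operators and vector fields through the Fourier transform is in \cite[Section 2.2]{Moe10}. The function $\psi_0$ comes from \cite{Sah92,DS99,KO03}, and the three cases of Lemma \ref{lem:cases} go back to \cite{Hel69}. Our uses of Schur's lemma, of the Poincar\'e--Birkhoff--Witt theorem and of the scalar action of the Casimir element follow \cite{Moe10,HKM14}.

\subsection*{Outline}

Section 1 contains the Jordan theory and Section 2 constructs the representation. The rank two calculation and the properties of the $K$-Bessel function are in two short appendices. We quote only basic structure theory, textbook formulas for $K$-Bessel functions, and Facts \ref{fact:Nelson} and \ref{fact:HC}.

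\medskip
Notation: $\RR_+=(0,\infty)$ and $t_+=\max(t,0)$.

\section{Jordan theory}

In this section we construct the measure on the minimal orbit, separate the three types of Jordan algebras and define the covering group. The structure theory recalled at the start of each subsection can be found in \cite{FK94,Hel69,Sat80,Ber00}.

\subsection{Peirce decomposition}

Let $V$ be a simple real Jordan algebra with unit $\one$, dimension $n$ and rank $r$. Write $L(x)$ for multiplication by $x$ and put
\[
 P(x,y)=L(x)L(y)+L(y)L(x)-L(xy),\qquad x\Box y=L(xy)+[L(x),L(y)].
\]
Then $(x\Box y)z=P(x,z)y$. We abbreviate $P(x)=P(x,x)$. The trace form $\tau(x,y)=\tr(xy)$ is associative, and expanding both sides shows that
\begin{equation}\label{eq:swap}
 \tau(P(u)x,y)=\tau(P(x,y)u,u).
\end{equation}
Fix a Cartan involution $\alpha$, that is, an involutive automorphism for which $(x|y)=\tau(x,\alpha y)$ is positive definite. Adjoints for this inner product are denoted by $^*$, so $L(x)^*=L(\alpha x)$. Let $V^\pm$ be the eigenspaces of $\alpha$. \emph{We assume throughout that the euclidean algebra $V^+$ is simple of rank $r_0\geq2$.} Put $\kappa=r/r_0$ and $|x|^2=\kappa(x|x)$. We fix an orthonormal basis $(u_j)$ of $V$, with coordinates $x_j$ and partial derivatives $\partial_j$.

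A Jordan frame $c=c_1,\ldots,c_{r_0}$ of $V^+$ gives the orthogonal Peirce decomposition $V=\bigoplus_{i\leq j}V_{ij}$, where $L(c_l)$ acts on $V_{ij}=V_{ji}$ by $\frac12(\delta_{il}+\delta_{jl})$. For $i\neq j$ the projections onto $V_{ii}$ and $V_{ij}$ are $P(c_i)$ and $2P(c_i,c_j)$, and $V_{ij}V_{ij}\subseteq V_{ii}+V_{jj}$. With $V_{ij}^\pm=V_{ij}\cap V^\pm$ one has $V_{ii}^+=\RR c_i$ and $\tr c_i=\kappa$. The numbers
\[
 e=\dim V_{ii}^-,\qquad d=\dim V_{ij},\qquad d_0=\dim V_{ij}^+\geq1
\]
do not depend on $i\neq j$. Hence $\Tr L(c_i)=e+1+(r_0-1)\frac d2=\frac{n}{r_0}$. We shall use the constants
\[
 b=d_0-\frac d2,\qquad \nu=\frac d2-|b|-e-1,\qquad \lambda=\frac{r_0d}{2r},\qquad s=\frac{r_0d}{4n}.
\]

The Peirce reflection of $c_i$ is $-1$ on $\bigoplus_{j\neq i}V_{ij}$ and $+1$ on the other Peirce spaces. It is an automorphism of $V$. Let $M$ be the finite abelian group generated by these reflections and $\alpha$.

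\begin{lemma}\label{lem:M}
An $M$-invariant linear form on $V$ is determined by its values at $c_1,\ldots,c_{r_0}$. In particular $\Tr L(x)=\frac nr\tr x$.
\end{lemma}

\begin{proof}
Averaging over $M$ projects $V$ onto $\bigoplus_i\RR c_i$. Both sides of the stated identity are $M$-invariant and take the value $n/r_0$ at $c_i$.
\end{proof}

\subsection{The minimal orbit and its equivariant measure}

Let $L$ be the identity component of the structure group. It is a closed $*$-stable subgroup of $\mathrm{GL}(V)$ containing $\RR_+$, and
\begin{equation}\label{eq:Pg}
 P(gx)\alpha=gP(x)\alpha g^*\qquad(g\in L).
\end{equation}
Its Lie algebra $\frakl$ is spanned by the operators $x\Box y$. It is the direct sum of $L(V)$ and the space of derivations, and derivations are skew with respect to $\tau$. The orthogonal elements of $L$ form a compact connected group $K_L$ with Lie algebra $\frakk_\frakl$. The minimal orbit is $\calO=Lc$.

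\begin{lemma}\label{lem:orbit}
\begin{enumerate}
\item[(1)] $\calO=\RR_+K_Lc$ is a closed submanifold of $V\setminus\{0\}$, and its tangent space at $c$ is $\bigoplus_jV_{1j}$.
\item[(2)] A vector annihilated by $\frakk_\frakl$ is a multiple of $\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\frakk_\frakl$ contains $L(y)$ for $y\in V^-$, and $S_y=4[L(y),L(c_i)]$ for $y\in V_{ij}^+$, $j\neq i$. The operator $S_y$ sends $c_i$ to $y$, sends $c_j$ to $-y$ and kills the rest of the frame. Applying these operators to $c_i$ gives
\begin{equation}\label{eq:kc}
 \frakk_\frakl c_i\supseteq V_{ii}^-\oplus\bigoplus_{j\neq i}V_{ij}.
\end{equation}

(1) We have $\frakl c\subseteq\bigoplus_jV_{1j}$. This is clear for $L(y)c$, and a derivation $D$ satisfies $Dc=2c\cdot Dc$. By \eqref{eq:kc} it follows that $\frakl c=\RR c+\frakk_\frakl c=\bigoplus_jV_{1j}$. So $\RR_+K_Lc$ is open in the connected orbit $\calO$. It is also closed in $V\setminus\{0\}$, because $K_L$ is compact.

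(2) Such a vector $u$ is orthogonal to each $\frakk_\frakl c_i$, so $u=\sum t_ic_i$ by \eqref{eq:kc}. Now $0=S_yu=(t_i-t_j)y$ for $y\in V_{ij}^+$, and $d_0\geq1$.
\end{proof}

Let $\td\mathrm{vol}$ be the Riemannian measure of $\calO\subseteq V$, and put
\[
 \td\mu=|x|^{\frac d2-\frac n{r_0}}\,\td\mathrm{vol}.
\]

\begin{proposition}\label{prop:measure}
For $g\in L$ we have $\td\mu(gx)=(\Det g)^{2s}\td\mu(x)$. In polar coordinates the radial part of $\td\mu$ is $t^{\frac{r_0d}2-1}\td t$.
\end{proposition}

\begin{proof}
Let $T\in\frakl$ and let $\Pi_x$ be the orthogonal projection onto the tangent space of $\calO$ at $x$. We must show that the vector field $Tx$ has $\mu$-divergence $2s\Tr T$, that is,
\[
 \Tr(T\Pi_x)+\Bigl(\frac d2-\frac n{r_0}\Bigr)\frac{(Tx|x)}{(x|x)}=2s\Tr T.
\]
By Lemma \ref{lem:orbit} it suffices to take $x=c$. Then $\Pi_c$ is a polynomial in $L(c)$, so it is $\tau$-symmetric and commutes with $M$. If $T$ is a derivation, it is $\tau$-skew and all three terms vanish. If $T=L(y)$, both sides are $M$-invariant in $y$, so we may take $y=c_j$. The right side is then $\frac d2$. The left side is $\frac n{r_0}+(\frac d2-\frac n{r_0})$ for $j=1$ and $\frac d2+0$ for $j>1$. This proves the first claim, and $g\in\RR_+$ gives the second.
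\end{proof}

The transformation rule determines $\mu$ up to a scalar, so $\mu$ is the measure used in \cite{Moe10}.

\subsection{The three cases}

The Jordan algebra $\RR^{p,q}$ has a basis $\epsilon_1=\one,\epsilon_2,\ldots,\epsilon_{p+q}$ with $\epsilon_j\epsilon_l=0$ for $2\leq j<l$. For $2\leq j\leq p$ one has $\epsilon_j^2=-\one$ and $\alpha\epsilon_j=-\epsilon_j$. For $j>p$ one has $\epsilon_j^2=\one$ and $\alpha\epsilon_j=\epsilon_j$.

\begin{lemma}\label{lem:cases}
The operator $A=\kappa\sum_jP(u_j)\alpha$ commutes with $K_L$, and
\begin{equation}\label{eq:A}
 Ac=(1-e-b)c+b\one.
\end{equation}
At least one of the following holds:
\[
 \textup{(a) $V$ is euclidean},\qquad\textup{(b) }b=0,\qquad\textup{(c) $V\cong\RR^{p,q}$ with $p,q\geq2$}.
\]
\end{lemma}

\begin{proof}
$A$ does not depend on the orthonormal basis, so it commutes with $K_L$ by \eqref{eq:Pg}. By \eqref{eq:swap} we have $\tau(Ac,y)=\kappa\Tr(\alpha P(c,y))$, which is $M$-invariant in $y$. Its value is $\kappa(1-e)$ at $c_1$ and $\frac\kappa2(d_0-(d-d_0))=\kappa b$ at $c_j$, $j>1$. Lemma \ref{lem:M} now gives \eqref{eq:A}.

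Suppose $b\neq0$. If $y\in V^-$ and $yc=0$, then $L(y)\in\frakk_\frakl$ commutes with $A$, so
\[
 0=AL(y)c=L(y)Ac=by.
\]
Thus $V_{ij}^-=0$ whenever $i,j\geq2$. In particular $e=0$. If $r_0\geq3$, then also $d=d_0$, and $V$ is euclidean.

If $r_0=2$, the traceless elements form the space $\RR(c_1-c_2)\oplus V_{12}$. Here $(c_1-c_2)^2=\one$ and $(c_1-c_2)V_{12}=0$. A product of two elements of $V_{12}$ lies in $\RR c_1+\RR c_2$ and is $\tau$-orthogonal to $c_1-c_2$, so it lies in $\RR\one$. Hence $V\cong\RR^{p,q}$ with $p=d-d_0+1$ and $q=d_0+1$. This algebra is euclidean if $p=1$.
\end{proof}

\subsection{The conformal group}

Let $G$ be the identity component of the conformal group of $V$. Its Lie algebra $\frakg$ is semisimple and consists of the vector fields
\[
 X(z)=u+Tz-P(z)v\qquad(u,v\in V,\ T\in\frakl),
\]
written $X=(u,T,v)$. The bracket is $[X,Y]=X'Y-Y'X$, and $\exp(tX)$ is the flow of $X$. Using Lemma \ref{lem:M} for the trace, we have
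\begin{equation}\label{eq:Xprime}
 X'(z)=T-2z\Box v\in\frakl,\qquad s\Tr X'(z)=s\Tr T-\lambda\tau(z,v).
\end{equation}
The affine maps $z\mapsto gz+u$ with $g\in L$ form a subgroup $Q$ with Lie algebra $\frakq=\{(u,T,0)\}$. The map $(u,T,v)\mapsto(-\alpha v,-T^*,-\alpha u)$ is a Cartan involution of $\frakg$. Its fixed algebra is
\[
 \frakk=\frakk_\frakl\oplus\{Z_u:u\in V\},\qquad Z_u=(u,0,-\alpha u),
\]
and $\frakg=\frakq+\frakk$. For $T\in\frakk_\frakl$ and $S=w\Box\alpha u$ one has
\begin{equation}\label{eq:kbracket}
 [T,Z_u]=Z_{Tu},\qquad[Z_u,Z_w]=2(S-S^*)\in\frakk_\frakl.
\end{equation}
Since the operators $S$ span $\frakl$, \emph{the elements $Z_u$ generate $\frakk$.}

Let $\widetilde G$ be the universal cover of $G$. Let $k$ be the least positive integer with $k\frac{r_0}2b_+\in\ZZ$, and let $\Gamma\subseteq\widetilde G$ be generated by $\exp(k\pi Z_\one)$.

\begin{lemma}\label{lem:cover}
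$\Gamma$ is central, and $\check G=\widetilde G/\Gamma$ is a finite cover of $G$.
\end{lemma}

\begin{proof}
The flow of $Z_\one(z)=\one+z^2$ is $z\mapsto(z\cos t+\one\sin t)(\one\cos t-z\sin t)^{-1}$, which has period $\pi$. So $\Gamma$ lies in the kernel of $\widetilde G\to G$ and is central.

If $T+Z_u$ is central in $\frakk$, then \eqref{eq:kbracket} gives first $T=0$ and then $\frakk_\frakl u=0$. By Lemma \ref{lem:orbit} the center of $\frakk$ is therefore contained in $\RR Z_\one$. Hence the analytic subgroup of $\widetilde G$ belonging to $\frakk$ is the product of $\exp(\RR Z_\one)$ and a compact semisimple group, and its image $\check K$ in $\check G$ is compact. This analytic subgroup contains the discrete center of $\widetilde G$ \cite[Theorem 6.31]{Kna02}. So $\Gamma$ has finite index in the center.
\end{proof}

We write $\pr:\check G\to G$ for the covering map and $\check Q$ for the analytic subgroup of $\check G$ belonging to $\frakq$.

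\section{Minimal representations of conformal groups}

We now let $\frakg$ act on $C^\infty(\calO)$, study the submodule generated by $\psi_0$, and integrate it.

\subsection{The infinitesimal representation on $C^\infty(\calO)$}

By Proposition \ref{prop:measure}, the formulas
\[
 \rho(u)f(x)=e^{i(x|u)}f(x),\qquad\rho(g)f(x)=(\Det g)^sf(g^*x)\qquad(u\in V,\ g\in L)
\]
define a unitary representation of $Q$ on $L^2(\calO)=L^2(\calO,\td\mu)$.

\begin{lemma}\label{lem:Mackey}
$\rho$ is irreducible.
\end{lemma}

\begin{proof}
The functions $e^{i(x|u)}$ generate the maximal abelian von Neumann algebra $L^\infty(\calO)$. So an operator commuting with $\rho$ is multiplication by a function. This function is $L$-invariant, hence constant.
\end{proof}

The Bessel operator is the $V$-valued operator
\[
 \calB f(x)=\sum_{j,l}\partial_j\partial_lf(x)\,P(\alpha u_j,\alpha u_l)x+\lambda\sum_j\partial_jf(x)\,\alpha u_j.
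\]
To $X=(u,T,v)\in\frakg$ we attach the following differential operator on $V$:
\begin{equation}\label{eq:dpi}
 \td\pi(X)f=i(x|u)f+D_{T^*x}f+s\Tr(T)f+i(\calB f|v).
\end{equation}
Here $D_y$ is the derivative in the direction $y$, and the inner product is extended complex bilinearly. On $\frakq$ this is the formal derivative of $\rho$.

We compute with the exponentials $\phi_z(x)=e^{i(z|x)}$, $z\in V$. Their jets at a point span the space of all jets of a given order, so identities between differential operators may be tested on them. We have $(\calB\phi_z|v)=(-(P(z)v|x)+i\lambda\tau(z,v))\phi_z$. Together with \eqref{eq:Xprime} this gives
\begin{equation}\label{eq:symbol}
 \td\pi(X)\phi_z=\bigl(i(X(z)|x)+s\Tr X'(z)\bigr)\phi_z.
\end{equation}

For $T\in\frakl$ put $\nabla_Th=D_{T^*x}h+2s\Tr(T)h$.

\begin{proposition}[Green formula]\label{prop:Green}
Let $X\in\frakg$ and write $X'(z)=T_0+\sum_jz_jT_j$ with $T_0,T_j\in\frakl$. For smooth functions $f,g$ on an open subset of $V$,
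\begin{equation}\label{eq:Green}
 \td\pi(X)f\cdot\overline g+f\cdot\overline{\td\pi(X)g}
 =\nabla_{T_0}(f\overline g)+\frac1{2i}\sum_j\nabla_{T_j}\bigl(\partial_jf\cdot\overline g-f\cdot\partial_j\overline g\bigr).
\end{equation}
Moreover, if $h\in C^\infty(\calO)$ and both $h$ and $\nabla_Th$ are integrable, then
\begin{equation}\label{eq:parts}
 \int_\calO\nabla_Th\,\td\mu=0.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:Green} for $f=\phi_z$ and $g=\phi_w$. Put $T=X'(\frac{z+w}2)$. Since $X$ is quadratic,
\[
 X(z)-X(w)=T(z-w),\qquad X'(z)+X'(w)=2T.
\]
By \eqref{eq:symbol} the left side of \eqref{eq:Green} is therefore
\[
 \bigl(i(T(z-w)|x)+2s\Tr T\bigr)\phi_{z-w}=\nabla_T\phi_{z-w}.
\]
The right side is the same, because $\frac1{2i}(\partial_jf\cdot\overline g-f\cdot\partial_j\overline g)=\frac{z_j+w_j}2\phi_{z-w}$.

By Proposition \ref{prop:measure} the operators $U_th(x)=e^{2st\Tr T}h(e^{tT^*}x)$ preserve integrals and $L^1$-norms. Pointwise, $U_1h-h=\int_0^1U_t\nabla_Th\,\td t$. Integration over $\calO$ gives \eqref{eq:parts}.
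\end{proof}

\begin{proposition}\label{prop:rep}
The operators $\td\pi(X)$ are tangential to $\calO$ and define a representation of $\frakg$ on $C^\infty(\calO)$.
\end{proposition}

\begin{proof}
The right side of \eqref{eq:symbol} is $\omega(X)\phi_z$, where $\omega(X)=D_{X(z)}+s\Tr X'(z)$ acts on the variable $z$. These are the Lie derivatives of $s$-densities, so $[\omega(Y),\omega(X)]=\omega([X,Y])$. Operators in $x$ commute with operators in $z$. Hence
\[
 [\td\pi(X),\td\pi(Y)]\phi_z=[\omega(Y),\omega(X)]\phi_z=\td\pi([X,Y])\phi_z.
\]
Next let $U\subseteq V\setminus\{0\}$ be open, and let $f\in C^\infty(U)$ vanish on $\calO\cap U$. For $g\in C_c^\infty(U)$, Proposition \ref{prop:Green} gives $\int_\calO\td\pi(X)f\cdot\overline g\,\td\mu=0$. So $\td\pi(X)f$ vanishes on $\calO\cap U$.
\end{proof}

\subsection{Construction of the $(\frakg,\frakk)$-module}

With the normalized Bessel function of Appendix \ref{app:Bessel}, put
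\[
 \psi_0(x)=\Kt_{\nu/2}(|x|),\qquad W_0=\calU(\frakk)\psi_0,\qquad W=\calU(\frakg)\psi_0\subseteq C^\infty(\calO).
\]
Call $V$ \emph{excluded} if $V\cong\RR^{p,q}$ with $p,q\geq2$ and $p+q$ odd.

Set $(a,\sigma)=(0,0)$ if $V$ is euclidean, and $(a,\sigma)=(\frac d2-\frac34,1)$ otherwise. Since $r_0\geq2$,
\begin{equation}\label{eq:room}
 2a+\sigma<\frac{r_0d}2.
\end{equation}
Let $\calE$ be the space of smooth functions $f$ near $\calO$ such that, for each multi-index $\beta$ and some $\varepsilon>0$,
\[
 \partial^\beta f(x)=O\bigl(|x|^{-a-\sigma|\beta|}e^{-\varepsilon|x|}\bigr)\qquad\text{on }\calO.
\]
By the Leibniz rule $\calE$ is stable under the operators $x_l$ and $x_l\partial_j$, hence under $\td\pi(\frakq)$.

\begin{proposition}\label{prop:Kfinite}
$W_0$ is finite-dimensional if and only if $V$ is not excluded. In that case $W_0\subseteq\calE|_\calO$, and on $W_0$ the operator $\exp(k\pi\,\td\pi(Z_\one))$ fixes $\psi_0$.
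\end{proposition}

\begin{proof}
We go through the cases of Lemma \ref{lem:cases}. Recall that the $Z_u$ generate $\frakk$.

(a) Let $V$ be euclidean. Then $\nu=-1$, $\lambda=b=\frac d2$, and $K_L$ consists of automorphisms. So $|x|=\tr x$ on $\calO$, and $\psi_0$ is the restriction of $\frac{\sqrt\pi}2e^{-\tr x}\in\calE$. This is a multiple of $\phi_z$ with $z=i\one$. Formula \eqref{eq:symbol} holds for complex $z$, and $Z_u(i\one)=0$. Therefore
\[
 \td\pi(Z_u)\psi_0=i\tfrac d2\tr(u)\,\psi_0.
\]
For $u=\one$ the eigenvalue is $ir_0b$, and $kr_0b\in2\ZZ$.

(b) Let $b=0$, so that $\nu=\frac d2-e-1$ and $d=2d_0\geq2$. For $\psi(x)=f(t)$ with $t=|x|$, the chain rule gives
\[
 \alpha\calB\psi=\Bigl(f''-\frac{f'}t\Bigr)\frac{\kappa^2P(x)\alpha x}{t^2}+\frac{f'}t\Bigl(Ax+\frac d2x\Bigr).
\]
On $\calO$ we have $\kappa^2P(x)\alpha x=t^2x$ and $Ax=(1-e)x$. Indeed, both identities hold at $c$, where $t=\kappa$, and both are preserved by $\RR_+K_L$. By \eqref{eq:Bessel} it follows that on $\calO$
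\[
 \alpha\calB\psi_0=\Bigl(\Kt_{\nu/2}''+\frac{\nu+1}t\Kt_{\nu/2}'\Bigr)x=\psi_0\,x.
\]
Since $\td\pi(Z_u)=i(x-\alpha\calB|u)$, the algebra $\frakk$ annihilates $\psi_0$. Finally $\nu_+\leq\frac d2-1$, so $\Kt_{\nu/2}(|x|)\in\calE$ by \eqref{eq:BesselEstimate}.

(c) The algebras $\RR^{p,q}$ with $p,q\geq2$ are treated in Appendix \ref{app:rank2}.
\end{proof}

\begin{proposition}\label{prop:unitary}
If $V$ is not excluded, then $W$ is a $(\frakg,\frakk)$-module contained in $L^2(\calO)$, and $\frakg$ acts on it by skew-symmetric operators.
\end{proposition}

\begin{proof}
Let $\calU_l(\frakg)$ be the standard filtration. Then $W$ is the union of the finite-dimensional $\frakk$-stable spaces $\calU_l(\frakg)W_0$. Since $\frakg=\frakq+\frakk$, we also have $W=\calU(\frakq)W_0\subseteq\calE|_\calO$.

Extend two elements of $W$ to $f,g\in\calE$. The functions $f\overline g$ and $\partial_jf\cdot\overline g-f\cdot\partial_j\overline g$, and their images under any $\nabla_T$, are $O(|x|^{-2a-\sigma}e^{-\varepsilon|x|})$ on $\calO$ for some $\varepsilon>0$. They are integrable by \eqref{eq:room} and Proposition \ref{prop:measure}. So $W\subseteq L^2(\calO)$, and by \eqref{eq:parts} the right side of \eqref{eq:Green} has integral zero.
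\end{proof}

\subsection{Integration of the $(\frakg,\frakk)$-module}

Two general results are needed.

\begin{fact}[{\cite[Theorem 5]{Nel59}}]\label{fact:Nelson}
Let a real Lie algebra with finite basis $(X_j)$ act by skew-symmetric operators on a dense invariant subspace of a Hilbert space. Suppose that $\sum X_j^2$ is essentially self-adjoint there. Then the simply connected group has a unitary representation in which each one-parameter group $\exp(tX)$ is generated by the closure of the operator $X$.
\end{fact}

\begin{fact}[{Harish-Chandra; see \cite[Theorem 3.4.10]{Wal88}}]\label{fact:HC}
In an irreducible unitary representation of a connected semisimple Lie group with finite center, the isotypic components for a maximal compact subgroup are finite-dimensional.
\end{fact}

\begin{theorem}\label{thm:main}
Suppose that $V$ is not isomorphic to $\RR^{p,q}$ with $p,q\geq2$ and $p+q$ odd. Then the finite cover $\check G$ of $G$ has exactly one unitary representation $\pi$ on $L^2(\calO,\td\mu)$ whose underlying $(\frakg,\frakk)$-module is $(\td\pi,W)$. This representation is irreducible, and $\pi(g)=\rho(\pr(g))$ for all $g\in\check Q$.
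\end{theorem}

\begin{proof}
(1) \emph{Integration.} Let $\Omega$ be the Casimir element of $\frakg$. The differential operator $\td\pi(\Omega)$ on $\calO$ commutes with multiplication by linear functions. Polynomials realize all jets on $\calO$, so $\td\pi(\Omega)$ is multiplication by the function $\td\pi(\Omega)1$. It also commutes with $\td\pi(\frakl)$, so this function is constant.

Choose a basis $(X_j)$ of $\frakg$ that is adapted to the Cartan decomposition and orthonormal for the associated inner product. Then
\[
 \sum_jX_j^2=\Omega+2\sum_{X_j\in\frakk}X_j^2.
\]
By Proposition \ref{prop:unitary} this element acts on $W$ as a symmetric, locally finite operator. So $W$ is spanned by its eigenvectors, and the operator is essentially self-adjoint in the closure $\calH$ of $W$. Fact \ref{fact:Nelson} yields a unitary representation $\pi$ of $\widetilde G$ on $\calH$.

(2) \emph{Comparison with $\rho$.} For $X\in\frakq$ and $f\in W$ the identity
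\[
 \rho(\exp tX)f-f=\int_0^t\rho(\exp t'X)\,\td\pi(X)f\,\td t'
\]
holds pointwise, hence in $L^2(\calO)$. So the generator of $\rho(\exp tX)$ extends $\td\pi(X)|_W$. Being closed, it extends the generator of $\pi(\exp tX)$. Therefore $\rho(\exp(-tX))\pi(\exp tX)f$ has derivative zero, and $\pi(\exp tX)=\rho(\exp tX)|_\calH$. In particular $\calH$ is $\rho(Q)$-invariant. By Lemma \ref{lem:Mackey}, $\calH=L^2(\calO)$ and $\pi$ is irreducible.

(3) \emph{Descent to $\check G$.} On a finite-dimensional $\frakk$-stable subspace of $W$, the operator $\pi(\exp X)$, $X\in\frakk$, is the exponential of $\td\pi(X)$. So the central element $\exp(k\pi Z_\one)$ fixes $\psi_0$ by Proposition \ref{prop:Kfinite}. By Schur's lemma it acts trivially. Thus $\pi$ is a representation of $\check G$, and (2) shows that $\pi=\rho\circ\pr$ on $\check Q$.

(4) \emph{The underlying module.} By (3), $W$ is a sum of finite-dimensional $\check K$-stable subspaces. As $W$ is dense in $L^2(\calO)$, it meets each $\check K$-isotypic component in a dense subspace. By Fact \ref{fact:HC} it contains that component. Hence $W$ is the space of all $\check K$-finite vectors.

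(5) \emph{Uniqueness.} In any unitary representation with underlying module $W$, the generator of $\exp(tX)$ is a skew-adjoint extension of $\td\pi(X)|_W$. By (1) the closure of $\td\pi(X)|_W$ is already skew-adjoint, so there is only one such extension.
\end{proof}

\begin{remark}
The unitary operator $f\mapsto f\circ\alpha$ fixes $\psi_0$. By \eqref{eq:symbol} it conjugates $\td\pi(X)$ into $\td\pi(\alpha\circ X\circ\alpha)$. This automorphism of $\frakg$ fixes $Z_\one$ and so acts on $\check G$. By uniqueness, $\pi$ extends to $\check G\rtimes\{1,\alpha\}$.
\end{remark}

\appendix

\section{Calculations in rank $2$}\label{app:rank2}

We prove Proposition \ref{prop:Kfinite} for $V=\RR^{p,q}$ with $p,q\geq2$. Here $r=r_0=2$, $d=2\lambda=p+q-2$, $\nu=\min(p,q)-2$ and $K_L=\mathrm{SO}(p)\times\mathrm{SO}(q)$. Let $\eta_j=1$ for $j\leq p$ and $\eta_j=-1$ for $j>p$. For $z=\sum\zeta_j\epsilon_j$ the multiplication table gives
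\[
 (z|\epsilon_j)=2\zeta_j,\qquad P(z)\alpha\epsilon_j=2\zeta_jz-\eta_j\Bigl(\sum_l\eta_l\zeta_l^2\Bigr)\epsilon_j.
\]
We use the coordinates $y_j=(x|\epsilon_j)$, grouped as $y=(y',y'')\in\RR^p\times\RR^q$. In this appendix $\partial_j=\partial/\partial y_j$ and $E=\sum y_j\partial_j$. On $\calO$ we have $|x|=\|y'\|=\|y''\|$. Since $\phi_z=e^{i\zeta\cdot y}$, formula \eqref{eq:symbol} becomes
\[
 R_j:=i\,\td\pi(Z_{\epsilon_j})=(2E+d)\partial_j-y_j\Bigl(1+\eta_j\sum_l\eta_l\partial_l^2\Bigr).
\]
This expression is symmetric in the two groups of variables. We may therefore assume $p\leq q$, provided we allow $\one$ to be any one of the $\epsilon_j$. Put $m=\frac{q-p}2$.

Then $\psi_0$ is the restriction of $Y=f(t)$, where $t=\|y'\|$ and $f=\Kt_{p/2-1}$. By \eqref{eq:Bessel} we have $f''+\frac{p-1}tf'=f$, that is, $\sum_{l\leq p}\partial_l^2Y=Y$. For any polynomial $h(\xi_1,\ldots,\xi_p)$, the function $h(\partial)Y$ solves the same equation and depends only on $y'$. On such functions $R_j=0$ for $j>p$, while for $j\leq p$ the operator $R_j$ agrees with
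\[
 R_j^0=(2E+d)\partial_j-2y_j.
\]
Now
\[
 R_j^0Y=y_j\Bigl(2f''+\frac dtf'-2f\Bigr)=2m\,\partial_jY,\qquad[R_j^0,\partial_l]=2\delta_{jl}-2\partial_j\partial_l.
\]
Consequently, for $h$ homogeneous of degree $l$ and $j\leq p$,
\begin{equation}\label{eq:ladder}
 R_j\,h(\partial)Y=2\Bigl((m-l)\,\xi_jh+\frac{\partial h}{\partial\xi_j}\Bigr)(\partial)\,Y.
\end{equation}

(1) Let $p+q$ be even, so that $m$ is an integer. By \eqref{eq:ladder} the finite-dimensional space $\{h(\partial)Y:\deg h\leq m\}$ is $\frakk$-stable. Its restriction to $\calO$ therefore contains $W_0$. It lies in $\calE$ by \eqref{eq:BesselEstimate}, because $p-2+m=\frac d2-1$.

For $j\leq p$, formula \eqref{eq:ladder} acts on polynomials in $\xi_j$ alone by $h\mapsto2m\xi_jh+2(1-\xi_j^2)h'$. The polynomials $(1+\xi_j)^l(1-\xi_j)^{m-l}$, $0\leq l\leq m$, are eigenvectors with eigenvalues $2(2l-m)$, and their span contains $1$. For $j>p$ we have $R_jY=0$. In either case $\exp(\pi\,\td\pi(Z_{\epsilon_j}))$ fixes $\psi_0$.

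(2) Let $p+q$ be odd. Then $m-l$ never vanishes. Applying $R_1+iR_2$ repeatedly, we see from \eqref{eq:ladder} that $W_0$ contains all the functions
\[
 (\partial_1+i\partial_2)^lY=\bigl(-\tfrac12\bigr)^l(y_1+iy_2)^l\,\Kt_{p/2-1+l}(t),\qquad l\geq0.
\]
They are non-zero on $\calO$ and transform by distinct characters of $\mathrm{SO}(2)\subseteq K_L$. So $W_0$ is infinite-dimensional. \qed

\section{The $K$-Bessel function}\label{app:Bessel}

For real $\gamma$ and $t>0$ let $\Kt_\gamma(t)=(t/2)^{-\gamma}K_\gamma(t)$. This function is positive and satisfies \cite[Chapter III]{Wat44}
\begin{equation}\label{eq:Bessel}
 \Kt_\gamma''+\frac{2\gamma+1}t\Kt_\gamma'=\Kt_\gamma,\qquad\Kt_\gamma'=-\frac t2\Kt_{\gamma+1},\qquad\Kt_{-1/2}(t)=\frac{\sqrt\pi}2e^{-t}.
\end{equation}
Its asymptotics at $0$ and $\infty$ \cite[Chapters III and VII]{Wat44} give $\Kt_\gamma(t)=O(t^{-2\gamma_+-1/4}e^{-t/2})$ on $\RR_+$. The extra $\frac14$ absorbs the logarithm that occurs for $\gamma=0$.

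Let $\|\cdot\|$ be a euclidean norm on a vector space. By \eqref{eq:Bessel}, $\partial^\beta\Kt_\gamma(\|y\|)$ is a finite sum of terms $h(y)\Kt_{\gamma+l}(\|y\|)$ with $l\geq0$ and $h$ a homogeneous polynomial of degree $2l-|\beta|$. Since $(\gamma+l)_+\leq\gamma_++l$, we obtain for $y\neq0$
\begin{equation}\label{eq:BesselEstimate}
 \partial^\beta\Kt_\gamma(\|y\|)=O\bigl(\|y\|^{-2\gamma_+-|\beta|-1/4}e^{-\|y\|/3}\bigr).
\end{equation}

\end{document}
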